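# Extension dimension and weak resolution dimension: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Zheng, Ma and Huang says that the extension dimension of an abelian category equals its weak resolution dimension and is at most its representation dimension minus two. There are two definitions of weak resolution dimension, one up to direct summands and one without. For the first, we prove the theorem from one elementary lemma and its dual, and remove the hypothesis that a generator exists. For the second, which is the one printed in their paper, we prove the inequalities and show that the equality is false.

## 1. Statements

Let $\mathcal A$ be an abelian category. For a class of objects, $\operatorname{add}$ denotes its closure under finite direct sums and direct summands. As in [ZMH], $\inf\emptyset=\infty$.

For an object $T$, put $\langle T\rangle_0=\{0\}$ and
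$$\langle T\rangle_{n+1}=\operatorname{add}\{Z\mid \text{there is an exact } 0\to U\to Z\to W\to0 \text{ with } U\in\operatorname{add}T,\ W\in\langle T\rangle_n\}.$$
The *extension dimension* [B, DT] is
$$\dim\mathcal A=\inf\{n\ge 0\mid \mathcal A=\langle T\rangle_{n+1}\text{ for some }T\}.$$

Let $R_n(M)$ be the class of objects $Y$ that have an exact sequence
$$0\to M_n\to\cdots\to M_0\to Y\to0,\qquad M_i\in\operatorname{add}M,$$
where zero terms are allowed. The two *weak resolution dimensions* are
$$\begin{aligned}
\operatorname{wrd}^{\oplus}\mathcal A&=\inf\{n\mid \text{for some $M$, every object is a summand of an object of }R_n(M)\},\\
\operatorname{wrd}\mathcal A&=\inf\{n\mid \mathcal A=R_n(M)\text{ for some }M\}.
\end{aligned}$$
The first is Iyama's original definition [I, 4.5]. The second is Oppermann's variant [O].

The *representation dimension* $\operatorname{rep.dim}\mathcal A$ is the infimum of the integers $d\ge2$ for which some $M$ has the following property. Every object has a $\operatorname{Hom}(M,-)$-exact resolution and a $\operatorname{Hom}(-,M)$-exact coresolution, both of length $d-2$ with terms in $\operatorname{add}M$.

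### What was known

Zheng, Ma and Huang [ZMH, Theorem 3.5] assume that $\mathcal A$ has enough projectives, enough injectives and an additive generating object. They cite both [I] and [O], print the definition without summands, and assert
$$\operatorname{wrd}\mathcal A=\dim\mathcal A\le\operatorname{rep.dim}\mathcal A-2.\tag{$*$}$$
Their proof treats each object of $\langle T\rangle_{n+1}$ as an extension, although it need only be a summand of one.

Zhang and Zheng [ZZ] pointed out that the proof is incomplete. They adopted Iyama's definition and proved $\operatorname{wrd}^{\oplus}=\dim$ for Artin algebras [ZZ, Lemma 2.9]. Zheng [Z1, §2] distinguishes the two definitions, and records equality for $\operatorname{wrd}^{\oplus}$ and an inequality for $\operatorname{wrd}$.

The proof in [ZZ] is the simplest complete one that I know. It quotes two results [ZZ, Lemma 2.8]:

1. A short exact sequence $0\to X\to Y\to Z\to0$ gives exact sequences $0\to\Omega^{i+1}Z\to\Omega^iX\oplus P_i\to\Omega^iY\to0$, with $P_i$ projective, for all $i\ge 0$.
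2. A module resolved by $M_0,\dots,M_n$ is a summand of an iterated extension of the cosyzygies $\Omega^{-i}M_i$.

The second of these already amounts to one of the two inequalities.

### What is new

**Theorem A.** *If $\mathcal A$ has enough projectives and enough injectives, then*
$$\operatorname{wrd}^{\oplus}\mathcal A=\dim\mathcal A\le\operatorname{wrd}\mathcal A\le\operatorname{rep.dim}\mathcal A-2 .$$

Section 2 contains the whole proof and quotes no results. Both directions of the equality come from Lemma 2, read in $\mathcal A$ and in $\mathcal A^{\mathrm{op}}$. That lemma needs only a pullback and a composition of epimorphisms.

The proof makes no appeal to the horseshoe lemma, to minimal resolutions, to the uniqueness of syzygies or their compatibility with summands, or to associativity of the extension operation. It also needs no generating object.

**Theorem B.** *There is a Krull–Schmidt abelian category $\mathcal A$ with projective covers, injective envelopes and an additive generating object such that*
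$$\dim\mathcal A=1\qquad\text{and}\qquad\operatorname{wrd}\mathcal A=\infty .$$

Thus the inequality $\operatorname{wrd}\le\dim$ in $(*)$ is false as printed. Theorem A proves it with Iyama's definition, and proves every other part of $(*)$ exactly as printed. To my knowledge the counterexample is new. It comes from a non-noetherian ring and has infinite representation dimension. I do not decide whether $\operatorname{wrd}=\dim$ holds for Artin algebras.

Section 4 uses the same lemma to shorten the proof of the layer-length bound [ZMH, Theorem 3.19]. Sections 3 and 4 are not needed for Theorem A.

## 2. Proof of Theorem A

Say that $X$ is *filtered by* $T_1,\dots,T_n$ if there is a chain $0=X_0\subseteq\dots\subseteq X_n=X$ with $X_i/X_{i-1}\cong T_i$. Passing to $\mathcal A^{\mathrm{op}}$ only reverses the order of the factors.

Let $F_n(T)$ be the class of objects filtered by $n$ direct powers $T^{a_1},\dots,T^{a_n}$, with $a_i\ge0$. It is closed under finite direct sums and is contained in $\langle T\rangle_n$.

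We begin with the standard observation that taking summands can be postponed to the end (cf. [BV]).

**Lemma 1.** *Every object of $\langle T\rangle_n$ is a summand of an object of $F_n(T)$.*

*Proof.* Use induction, the case $n=0$ being trivial. It suffices to treat the middle term of an exact sequence $0\to U\to Z\to W\to0$ with $U\in\operatorname{add}T$ and $W\in\langle T\rangle_{n-1}$. Choose $U'$ and $W'$ with $U\oplus U'\cong T^a$ and $W\oplus W'\in F_{n-1}(T)$. Then $Z\oplus U'\oplus W'\in F_n(T)$. ∎

The key lemma turns a chain of monomorphisms into a chain of epimorphisms.

**Lemma 2.** *Let $0\to S_i\to P_i\to T_i\to0$ be exact with $P_i$ projective, for $1\le i\le n$. A monomorphism $U\to V$ whose cokernel is filtered by $T_1,\dots,T_n$ extends to an epimorphism*
$$U\oplus P_1\oplus\dots\oplus P_n\to V$$
*whose kernel is filtered by $S_1,\dots,S_n$.*

*Proof.* Write $U=V_0\subseteq\dots\subseteq V_n=V$ with $V_i/V_{i-1}\cong T_i$. The pullback of $V_i\to T_i\leftarrow P_i$ maps onto $P_i$ with kernel $V_{i-1}$, so it is isomorphic to $V_{i-1}\oplus P_i$. Its other projection is an epimorphism $V_{i-1}\oplus P_i\to V_i$ that extends the inclusion and has kernel $S_i$. Add identity maps and compose:
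$$V_0\oplus P_1\oplus\dots\oplus P_n\twoheadrightarrow V_1\oplus P_2\oplus\dots\oplus P_n\twoheadrightarrow\cdots\twoheadrightarrow V_n .$$
The kernel of a composite of epimorphisms is filtered by their kernels. ∎

In the opposite category, Lemma 2 reads as follows.

**Lemma 2′.** *Let $0\to T_i\to E_i\to C_i\to0$ be exact with $E_i$ injective, for $1\le i\le n$. An epimorphism $V\to Y$ whose kernel is filtered by $T_1,\dots,T_n$ is the first component of a monomorphism*
$$V\to Y\oplus E_1\oplus\dots\oplus E_n$$
*whose cokernel is filtered by $C_1,\dots,C_n$.*

*Proof of Theorem A.* We prove two statements by induction on $n$.

**(a)** For every $T$ there is an $M$ with $F_{n+1}(T)\subseteq R_n(M)$.

**(b)** For every $M$ there is a $T$ with $R_n(M)\subseteq\langle T\rangle_{n+1}$.

For $n=0$, take $M=T$ in both. Now let $n\ge1$.

(a) Choose an exact sequence $0\to S\to P\to T\to0$ with $P$ projective. By induction, choose $M'$ with $F_n(S)\subseteq R_{n-1}(M')$.

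Any $Y\in F_{n+1}(T)$ has a subobject $T^a$ with quotient in $F_n(T)$. Lemma 2, applied with direct powers of the chosen sequence, gives an exact sequence
$$0\to K\to T^a\oplus P^b\to Y\to0,\qquad K\in F_n(S).$$
Hence $Y\in R_n(T\oplus P\oplus M')$.

(b) By induction, choose $T'$ with $R_{n-1}(M)\subseteq\langle T'\rangle_n$. Choose an exact sequence $0\to T'\to E\to C\to0$ with $E$ injective.

Any $Y\in R_n(M)$ has the form $M_0/K$ with $M_0\in\operatorname{add}M$ and $K\in R_{n-1}(M)$. By Lemma 1, $K\oplus K'\in F_n(T')$ for some $K'$. This object is the kernel of the epimorphism $M_0\oplus K'\to Y$ that is zero on $K'$. Lemma 2′ gives an exact sequence
$$0\to M_0\oplus K'\to Y\oplus E^b\to Z\to0,\qquad Z\in F_n(C),$$
in which $K'$ maps into $E^b$. Dividing by $K'$ leaves an exact sequence
$$0\to M_0\to Y\oplus(E^b/K')\to Z\to0 .$$
Hence $Y\in\langle M\oplus C\rangle_{n+1}$.

Lemma 1 and (a) give $\operatorname{wrd}^{\oplus}\mathcal A\le\dim\mathcal A$. Since $\langle T\rangle_{n+1}$ is closed under summands, (b) gives the reverse inequality. Finally, $\operatorname{wrd}^{\oplus}\mathcal A\le\operatorname{wrd}\mathcal A\le\operatorname{rep.dim}\mathcal A-2$ holds by definition. ∎

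**Remark.** Two special cases of Lemma 2 are familiar. For $n=1$ it is the rotation of a short exact sequence used in [ZMH, Lemma 3.2]. For $U=0$ it is a filtered horseshoe lemma. Allowing arbitrary $U$ and $n$ together lets us prove the lemma by composition, and makes each induction step above a single application of it.

## 3. Proof of Theorem B

Let $k$ be a field. Let $\Lambda$ be the commutative $k$-algebra with basis $\{t^r\mid r\in\mathbb Q,\ 0\le r<2\}$ and product $t^rt^s=t^{r+s}$, where $t^r=0$ for $r\ge2$. Every nonzero element is a unit times some $t^r$. So $\Lambda$ is local and its ideals form a chain.

Let $\mathcal A$ be the category of finitely presented $\Lambda$-modules. For rational $r\in[0,2]$ put $C_r=\Lambda/t^r\Lambda$, so that $C_0=0$ and $C_2=\Lambda$.

**Step 1: $\mathcal A$ is abelian and Krull–Schmidt.** The ring $\Lambda$ is the directed union of the subrings
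$$\Lambda_m=k[t^{1/m}]\cong k[s]/(s^{2m}).$$
It is free over $\Lambda_m$ on the $t^r$ with $0\le r<1/m$. Therefore $-\otimes_{\Lambda_m}\Lambda$ preserves and reflects exactness.

A finite complex in $\mathcal A$ is described by finitely many matrices and matrix identities. It is therefore induced from a complex of finite-dimensional $\Lambda_m$-modules for some $m$.

Applied to a single morphism, this shows that $\mathcal A$ is closed under kernels and cokernels. So $\mathcal A$ is abelian, with the usual exact sequences.

Applied to a single object, together with the Jordan normal form, it shows that every object is a finite direct sum of modules $C_r$ with $r>0$. Their endomorphism rings $\Lambda/t^r\Lambda$ are local, so the Krull–Schmidt theorem applies.

**Step 2: the remaining hypotheses hold.** Every object is a quotient of some $\Lambda^a$, so $\Lambda$ is a projective additive generating object.

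For $0<r<2$, the module $C_r$ has the free resolution
$$\cdots\to\Lambda\xrightarrow{t^{2-r}}\Lambda\xrightarrow{t^r}\Lambda\to C_r\to0 .$$
Thus $\operatorname{Ext}^1_\Lambda(C_r,\Lambda)=\operatorname{ann}(t^{2-r})/t^r\Lambda=0$, and $\Lambda$ is injective in $\mathcal A$.

Since the ideals form a chain, for $r>0$ the maps $\Lambda\to C_r$ and $C_r\cong t^{2-r}\Lambda\subseteq\Lambda$ are a projective cover and an injective envelope in $\mathcal A$. Finite direct sums give covers and envelopes of all objects.

**Step 3: $\dim\mathcal A\le1$.** Let $0\le r\le1$, and let $u,v$ be the standard generators of $C_r\oplus C_{2-r}$. The element $u+t^{1-r}v$ has annihilator $t\Lambda$. The quotient by this element is generated by $v$, subject to $tv=0$ and $t^{2-r}v=0$, so it is $C_1$. We obtain an exact sequence
$$0\to C_1\to C_r\oplus C_{2-r}\to C_1\to0 .$$
Every indecomposable object is a summand of one of these middle terms. Hence $\mathcal A=\langle C_1\rangle_2$.

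**Step 4: $\operatorname{wrd}\mathcal A=\infty$.** Define
$$\lambda(C_{r_1}\oplus\dots\oplus C_{r_p})=r_1+\dots+r_p\in\mathbb Q .$$
This is well defined by Krull–Schmidt. For a finite-dimensional $\Lambda_m$-module $X$ we have $\lambda(X\otimes_{\Lambda_m}\Lambda)=(\dim_kX)/m$. By Step 1, $\lambda$ is therefore additive on exact sequences.

Given $M$, choose $m$ such that every summand $C_r$ of $M$ has $r\in\frac1m\mathbb Z$. Then $\lambda$ takes values in $\frac1m\mathbb Z$ on $\operatorname{add}M$. By additivity, the same holds on every $R_n(M)$. So $C_{1/(2m)}$ lies in no $R_n(M)$, and $\operatorname{wrd}\mathcal A=\infty$.

In particular $\mathcal A\ne\operatorname{add}M$ for every $M$, so $\dim\mathcal A=1$. ∎

## 4. The layer-length bound

Now let $\Lambda\ne0$ be an Artin algebra with radical $J$, and let $\operatorname{mod}\Lambda$ be its category of finitely generated right modules. Write $\Omega$ for the kernel of a projective cover.

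Let $\mathcal S$ be a set of simple modules of finite projective dimension. Let $\alpha$ be the largest of these dimensions, with $\alpha=-1$ if $\mathcal S=\emptyset$. We set $\operatorname{pd}0=-1$.

Choose an idempotent $e$ such that the simple quotients of $e\Lambda$ are exactly the simple modules outside $\mathcal S$, and put $I=\Lambda e\Lambda$. A module killed by $I$ has all its composition factors in $\mathcal S$, so it has projective dimension at most $\alpha$.

The torsion radical $t_{\mathcal S}$ of [HLM, ZMH] is the trace of $e\Lambda$, that is, $t_{\mathcal S}(X)=XI$. The radical layer length of $\Lambda$ is therefore
$$\ell=\min\{i\ge0\mid t_{\mathcal S}(\operatorname{rad}\circ\, t_{\mathcal S})^i(\Lambda)=0\}=\min\{i\ge0\mid (IJ)^iI=0\}.$$

**Theorem C.** $\dim(\operatorname{mod}\Lambda)\le\operatorname{wrd}(\operatorname{mod}\Lambda)\le\alpha+\ell$.

The bound on $\dim$ is [ZMH, Theorem 3.19], and the filtration below is the one used there. See [Z2] for related resolutions of syzygies. Only the shorter proof is claimed as new.

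*Proof.* The first inequality is part of Theorem A. If $\ell=0$, then $I=0$, so every module has a projective resolution of length $\alpha$.

Let $\ell\ge1$ and $X\in\operatorname{mod}\Lambda$. The projective cover $Q$ of $XI$ lies in $\operatorname{add}e\Lambda$. Hence $N=\Omega(XI)\subseteq QJ=QIJ$, and so $N(IJ)^{\ell-1}I=0$. In the chain
$$N\supseteq NI\supseteq NIJ\supseteq\dots\supseteq N(IJ)^{\ell-1}\supseteq0,$$
$\ell-1$ of the factors are killed by $J$, and the others are killed by $I$.

We now apply Lemma 2 repeatedly, always with projective covers of the factors.

First take $U=0$ and $V=X$, filtered by $XI$ and $X/XI$. This gives an epimorphism $P_0\to X$, with $P_0$ projective, whose kernel is filtered by $N$ and $\Omega(X/XI)$. That kernel has a filtration with $\ell-1$ semisimple factors and with all other factors of projective dimension at most $\alpha$.

Apply the lemma with $U=0$ to the successive kernels $\alpha+1$ more times. The other factors become zero, and we obtain an exact sequence
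$$0\to K\to P_{\alpha+1}\to\dots\to P_0\to X\to0 .$$
Here the $P_i$ are projective, and $K$ is filtered by $\ell-1$ modules in $\operatorname{add}\Omega^{\alpha+1}(\Lambda/J)$.

From now on take $U$ to be the bottom factor, as in (a). Each step removes one factor and replaces the others by their syzygies. So $K$ has a resolution with $\ell-1$ terms in $\operatorname{add}M$, where
$$M=\Lambda\oplus\bigoplus_{i=\alpha+1}^{\alpha+\ell-1}\Omega^i(\Lambda/J).$$
Splicing gives a resolution of $X$ with $\alpha+\ell+1$ terms. Thus $X\in R_{\alpha+\ell}(M)$. ∎
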